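\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\large\bf MAXIMAL EXPONENTS OF NON-POLYHEDRAL CONES AND THE CRITICAL EXPONENT OF $\ell_p^n$}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The critical exponent $\kappa(E)$ of a finite-dimensional normed space $E$ is the least $k$ for which $\|A\|=\|A^k\|=1$ forces $A$ to have spectral radius $1$. It is the counterpart for norms of the maximal exponent $\gamma(K)$ of the primitive matrices on a cone $K$, and either quantity may be infinite. We prove that the real or complex space $\ell_p^n$ has a finite critical exponent for every $p\in[1,\infty]$, and that $\kappa(\ell_p^n)\le(2n)^{4n+4}$ whatever $p$ is. For each $n$ and all but finitely many $p$, the bound is lowered to $6n^3$ in the real case and to $6n^6$ in the complex case. We also characterize the cones of infinite exponent among the semialgebraic cones and, more generally, among the cones definable in $\R_{\rm an,exp}$. It follows that cones with analytic boundary, power cones and the cones of all Schatten norms have finite exponent.

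\medskip
\noindent{\it AMS classification}: 15B48; 15A60; 47A30; 03C64.

\section{Introduction}

How many powers of a contraction $A$ on $\ell_p^n$ must be inspected before one knows whether $A^k$ tends to $0$? The question goes back to the work of Ma\v r\'\i k and Pt\'ak in the early 1960s. For a finite-dimensional normed space $E$, the least $k$ such that $\|A\|=\|A^k\|=1$ implies $\rho(A)=1$ is the {\it critical exponent} $\kappa(E)$. It equals $n^2-n+1$ for $\ell_1^n$ and $\ell_\infty^n$ \cite{MP}, and $n$ for $\ell_2^n$ \cite{Pt1}; see also \cite{Per,Pt2}. Some norms have no finite critical exponent \cite{BL}, so for other $p$ the first problem is existence. Kirzhner and Tabachnikov \cite{KT} proved existence when the unit sphere lies on an algebraic hypersurface that misses the origin. This covers rational $p$, but the degree of the hypersurface grows with the numerator and denominator of $p$. To our knowledge, existence for irrational $p$ and a bound independent of $p$ have both remained open. We establish both.

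This problem is part of a wider one. A matrix $A$ that preserves a proper cone $K$ is {\it $K$-primitive} if some power of it sends $K\setminus\{0\}$ into $\inte K$. The least such power is the exponent of $A$, and $\gamma(K)$ is the supremum of these exponents. Wielandt's bound \cite{Wie} is the case $K=\R^n_+$. Loewy and Tam \cite{LT} showed that $\gamma(K)\le(n-1)(m-1)+1$ for an $n$-dimensional polyhedral cone with $m$ extreme rays, and with Perles \cite{LPT} they found the exact maximum. Aubrun and Bai \cite{AB} showed that the $n$-dimensional Lorentz cone has exponent $n$. On the other hand, \cite[Section 9]{LT} contains a semialgebraic cone in $\R^3$ with infinite exponent, built from a norm without critical exponent. We determine what causes such behaviour.

Two things are lost on leaving the polyhedral case. There is no finite digraph to work with, and for a boundary such as that of the $\ell_p$ ball there is no descending chain of algebraic sets either. Our substitute is to interpolate the powers of $A$ by a continuous flow that rotates very little, and then to count zeros. The interpolation of orbits by flows definable in an o-minimal structure appears in Scanlon \cite{Sca}, and o-minimality and Diophantine approximation have been applied to linear dynamical systems in \cite{ACOW,DLN}. Our use of Rolle's theorem is in the tradition of P\'olya \cite{Pol} and Khovanskii \cite{Kho}.

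The paper is arranged as follows. Section 2 fixes the notation and collects standard results.

Section 3 treats cones definable in $\R_{\rm an,exp}$, a class that includes all semialgebraic cones. We prove that such a cone $K$ has infinite exponent if and only if, for every $\varepsilon>0$, there is a one-parameter semigroup that is $K$-primitive at all times $t\ge\varepsilon$ but not yet $K$-positive at time $1$ (Theorem \ref{char}). In that case $\partial K$ contains an arc of a trajectory of a linear differential equation, and this trajectory converges to an interior point of $K$. In a definable family, the cones without such arcs have uniformly bounded exponents (Theorem \ref{arc}).

In Section 4 such arcs are excluded for cones with analytic boundary, for power cones, and for the cones attached to subspaces of Schatten classes. Hence all subspaces of a Schatten $p$-class of $m\times m$ matrices have critical exponent bounded in terms of $m$ alone (Theorem \ref{classes}).

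Section 5 contains an elementary proof, independent of Sections 3 and 4, that
\[
n\le\kappa(\ell_p^n)\le(2n)^{4n+4}\qquad(1\le p\le\infty)
\]
over both $\R$ and $\C$ (Theorem \ref{main}).

In Section 6 we show that for each $n$ and all but finitely many $p$,
\[
\kappa(\ell_p^n(\R))\le 6n^3,\qquad \kappa(\ell_p^n(\C))\le 6n^6
\]
(Theorem \ref{generic}). The proof rests on Ax's theorem \cite{Ax}. The idea of deriving algebraic independence for generic real powers from that theorem is due to earlier authors, and our model is the paper of Bays, Kirby and Wilkie \cite{BKW}. Together with a simple bound for rational $p$, the result shows that $\kappa(\ell_p^n)$ grows polynomially in $n$ for every $p$ outside a countable set of irrational numbers. We do not prove a polynomial bound for every $p$.

Section 7 closes with an example, a remark and some open questions.

\section{Preliminaries}

A {\it proper cone} is a closed, pointed convex cone with nonempty interior. For a proper cone $K\subseteq\R^n$, we write $\pi(K)$ for the set of real matrices $A$ with $AK\subseteq K$. Such a matrix is {\it $K$-positive} if $A(K\setminus\{0\})\subseteq\inte K$, and {\it $K$-primitive} if some $A^k$, $k\ge1$, is $K$-positive. The least such $k$ is $\gamma(A)$, and $\gamma(K)\le\infty$ is the supremum of $\gamma(A)$ over all $K$-primitive $A$. The following is standard (see \cite{BP} and \cite[Section 2]{LT}).

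\begin{fact}\label{pf}
Let $A$ be $K$-primitive.
\begin{enumerate}
\item[\rm(i)] $A$ maps $\inte K$ into itself and annihilates no nonzero vector of $K$. The matrix $A^k$ is $K$-positive for every $k\ge\gamma(A)$.
\item[\rm(ii)] The spectral radius $\rho(A)$ is a simple eigenvalue, and all other eigenvalues have smaller modulus. For $0\ne x\in K$, the vectors $\rho(A)^{-k}A^kx$ converge to a point of $\inte K$.
\end{enumerate}
\end{fact}

To a normed space $E$ we attach the cone $K_E=\{(\xi,x)\in\R\oplus E:\xi\ge\|x\|\}$, regarding $E$ as a real space. If $\|A\|\le1$, then $1\oplus A\in\pi(K_E)$, and $(1\oplus A)^k$ is $K_E$-positive exactly when $\|A^k\|<1$. This gives

\begin{fact}\label{kg}
$\kappa(E)\le\gamma(K_E)$.
\end{fact}

By a {\it recurrence sequence of order at most $r$} we mean a sequence $(s_k)_{k\in\Z}$ of the form $s_k=a^TB^kb$, where $B$ is an invertible complex matrix of size at most $r$.

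\begin{fact}\label{lrs}
\begin{enumerate}
\item[\rm(i)] Termwise sums and products of recurrence sequences of orders at most $r$ and $r'$ have orders at most $r+r'$ and $rr'$, respectively.
\item[\rm(ii)] A recurrence sequence of order at most $r$ with $r$ consecutive zero terms is zero.
\item[\rm(iii)] If all eigenvalues of $B$ have modulus greater than $1$ and $a^TB^kb$ is bounded for $k\ge0$, then the sequence is zero.
\end{enumerate}
\end{fact}

For (i), use direct sums and Kronecker products. For (ii) and (iii), let $B$ have size $r$ and let $\Gamma$ be the companion matrix of its characteristic polynomial. The vectors $\sigma_k=(s_k,\ldots,s_{k+r-1})^T$ satisfy $\sigma_k=\Gamma^k\sigma_0$. In (iii), $\sigma_0=\Gamma^{-k}\sigma_k\to0$.

\begin{thm}[Dirichlet]\label{dir}
Given at most $n$ nonzero complex numbers and an integer $H\ge2$, there is an integer $q$, $1\le q\le H^n$, such that their $q$th powers all have argument in $(-2\pi/H,2\pi/H)$.
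\end{thm}

Throughout, {\it definable} means first-order definable, with real parameters, in the structure $\R_{\rm an,exp}$. This is the ordered real field together with the exponential function and the restrictions of real analytic functions to compact boxes. Semialgebraic sets are definable, and so is $(x,p)\mapsto x^p$ for $x>0$. Complex numbers are identified with pairs of reals. A {\it definable family} is the collection of fibres of a definable set over a definable parameter set. We need the following (see \cite{DM} and \cite{vdD}).

\begin{thm}\label{omin}
\begin{enumerate}
\item[\rm(i)] A definable subset of $\R$ is a finite union of points and intervals. In a definable family of such sets, the number of connected components is bounded.
\item[\rm(ii)] A definable family of nonempty sets has a definable selection.
\item[\rm(iii)] A definable real function on an interval is analytic outside a finite set.
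\end{enumerate}
\end{thm}

\section{Cones with infinite exponent}

By a {\it flow} we mean a family $S_t=e^{tL}P$, $t>0$, where $L$ and $P$ are commuting real matrices and $P^2=P$. Thus $S_sS_t=S_{s+t}$.

\begin{lemma}\label{count}
For every definable family $\mathcal K$ of proper cones in $\R^n$ there is an integer $c\ge1$ with the following property. If $K\in\mathcal K$, $Q>0$, and $S_t=e^{tL}P$ is a flow such that all eigenvalues $\mu$ of $L$ satisfy $|\operatorname{Im}\mu|\le\pi/Q$, then the set $\{t\in(0,Q]:S_t\in\pi(K)\}$ has at most $c$ components.
\end{lemma}

\begin{proof}
Replacing $L$ by $QL$, we may take $Q=1$. The complex exponential is definable on the strip $|\operatorname{Im}\mu|\le\pi$. For a matrix $Z$ with spectrum in this strip, $Y=e^Z$ holds if and only if $Z=TJT^{-1}$ and $Y=Te^JT^{-1}$ for some invertible $T$ and some Jordan matrix $J$. There are finitely many Jordan shapes, so $Z\mapsto e^Z$ is definable on the set of such $Z$. The sets in question therefore form a definable family with parameters $K,L,P$, and Theorem \ref{omin}(i) applies.
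\end{proof}

The next lemma is the key step. Its point is that $c$ does not depend on $Q$.

\begin{lemma}\label{embed}
Let $\mathcal K$ and $c$ be as in Lemma \ref{count}, and let $Q\ge c+1$ be an integer. Suppose that $K\in\mathcal K$, and that $A$ is $K$-primitive with $\rho(A)=1$ and $\gamma(A)>nQ(2Q)^n$. Then there is a flow $S_t$ such that
\begin{enumerate}
\item[\rm(i)] $S_t$ is $K$-primitive for every real $t\ge c$;
\item[\rm(ii)] $S_Q$ is not $K$-positive;
\item[\rm(iii)] $\lim_{t\to\infty}S_t=\lim_{k\to\infty}A^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $V=A^n\R^n$ along $\ker A^n$. By Theorem \ref{dir} there is $q\le(2Q)^n$ such that all eigenvalues of the invertible map $A^{nq}|_V$ have argument in $(-\pi/Q,\pi/Q)$. Let $L$ be the principal logarithm of this map, which is real, extended by $0$ on $\ker A^n$. Put $S_t=e^{tL}P$. Then $S_j=A^{nqj}$ for all integers $j\ge1$, and (ii) follows from $nqQ<\gamma(A)$. By Fact \ref{pf}(ii), $L|_V$ has the simple eigenvalue $0$, and its other eigenvalues have negative real part. This gives (iii).

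The set $\{t\in(0,Q]:S_t\in\pi(K)\}$ has at most $c$ components and contains $1,\ldots,c+1$. Two of these integers lie in the same component, so the set contains an interval $[j,j+1]$ with $j\le c$. Multiplying by powers of $S_1\in\pi(K)$, we obtain $S_t\in\pi(K)$ for all $t\ge c$.

Now fix $t\ge c$. Take an integer $j\ge\gamma(A)$, and then an integer $m$ with $mt-j\ge c$. The matrix $S_{mt-j}$ belongs to $\pi(K)$, and its kernel $\ker A^n$ meets $K$ only in $0$. Since $S_j$ is $K$-positive, so is $S_t^m=S_jS_{mt-j}$. This proves (i).
\end{proof}

\begin{theorem}\label{char}
Let $K$ be a definable proper cone. Then $\gamma(K)=\infty$ if and only if for every $\varepsilon>0$ there is a flow $S_t$ such that $S_t$ is $K$-primitive for all $t\ge\varepsilon$ and $S_1$ is not $K$-positive.
\end{theorem}

\begin{proof}
``If'' part: Take $\varepsilon=1/k$. Then $S_{1/k}$ is $K$-primitive with exponent greater than $k$.

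``Only if'' part: Apply Lemma \ref{embed} to $\mathcal K=\{K\}$, with $Q>c/\varepsilon$ and a normalized $K$-primitive matrix of sufficiently large exponent. The flow $t\mapsto S_{Qt}$ has the required properties.
\end{proof}

We say that $K$ has an {\it escaping arc} if some trajectory $x(t)=e^{tL}x_0$, with $L$ a real matrix, lies in $\partial K$ for all $t$ in a nondegenerate interval and converges to a point of $\inte K$ as $t\to\infty$.

\begin{theorem}\label{arc}
For every definable family $\mathcal K$ of proper cones in $\R^n$ there is an integer $N$ such that $\gamma(K)\le N$ for each $K\in\mathcal K$ that has no escaping arc.
\end{theorem}

\begin{proof}
Put $Q=2c+1$ and $N=nQ(2Q)^n$. Suppose that $\gamma(K)>N$, and let $S_t$ be given by Lemma \ref{embed}. There is a nonzero $x\in K$ with $S_Qx\in\partial K$. For $c\le t\le c+1$, both $S_t$ and $S_{Q-t}$ are $K$-primitive. So $S_tx\in K$. If $S_tx$ were an interior point, then $S_Qx=S_{Q-t}S_tx$ would be one too, by Fact \ref{pf}(i). Hence the trajectory $e^{tL}Px=S_tx$ lies in $\partial K$ for $c\le t\le c+1$. By Lemma \ref{embed}(iii) and Fact \ref{pf}(ii), it converges to a point of $\inte K$.
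\end{proof}

\section{Special classes of cones}

Trajectories are analytic in $t$, so escaping arcs can often be excluded by analytic continuation. Real powers are multivalued, but their moduli are not, and this is enough.

\begin{lemma}\label{cont}
Let $g_1,\ldots,g_m$ be real analytic functions on $\R$, none identically zero, and let $\beta_{ij}$ be finitely many real numbers. Put
\[
\Theta(t)=\sum_i\prod_{j=1}^m|g_j(t)|^{\beta_{ij}}
\]
at the points where no $g_j$ vanishes. If $\Theta=1$ on a nondegenerate interval, then $\Theta\ge1$ wherever it is defined.
\end{lemma}

\begin{proof}
Let $t_0$ be interior to the interval, and let $t_1$ be any point at which $\Theta$ is defined. The $g_j$ extend holomorphically, with isolated zeros, to a connected neighbourhood of the segment from $t_0$ to $t_1$. Join $t_0$ to $t_1$ within this neighbourhood by a path that avoids the zeros. Along the path, continue the branch $h_j$ of $\log(\pm g_j)$ that is real near $t_0$. The identity $\sum_i\exp(\sum_j\beta_{ij}h_j)=1$ persists. At the endpoint, $\operatorname{Re}h_j=\log|g_j(t_1)|$, so the triangle inequality gives $\Theta(t_1)\ge1$.
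\end{proof}

We also use the following theorem (see \cite[Chapter II, Theorem 6.1]{Kat}).

\begin{thm}[Rellich]\label{rel}
The eigenvalues of a Hermitian matrix that depends analytically on $t\in\R$ can be listed, with multiplicities, as real analytic functions of $t$.
\end{thm}

The {\it Schatten $p$-norm} of a matrix is the $\ell_p$ norm of its vector of singular values. A {\it power cone} is a cone
\[
\Big\{(\xi,z)\in\R^m_+\times\R^l:\ \prod_{j=1}^m\xi_j^{\beta_j}\ge\|z\|_2\Big\},\qquad\beta_j>0,\quad\sum_j\beta_j=1 .
\]

\begin{theorem}\label{classes}
\begin{enumerate}
\item[\rm(i)] If $K\subseteq\R^n$, $n\ge2$, is a proper cone and $\partial K\setminus\{0\}$ is a real analytic hypersurface, then $\gamma(K)<\infty$.
\item[\rm(ii)] The exponents of the power cones in $\R^n$ are bounded in terms of $n$ alone.
\item[\rm(iii)] For each $m$ there is an integer $N(m)$ with the following property. Let $1\le p\le\infty$, and let $E$ be a real or complex subspace of the complex $m\times m$ matrices with the Schatten $p$-norm. Then $\kappa(E)\le\gamma(K_E)\le N(m)$.
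\end{enumerate}
\end{theorem}

\begin{proof}
In each part we verify the hypotheses of Theorem \ref{arc}. For a contradiction, let $x(t)$ be the trajectory of an escaping arc. Note that $x(t)$ never vanishes.

(i) The intersection of $\partial K$ with the unit sphere is compact and locally given by analytic equations, so it is definable. Hence so is $K$, the convex cone that it generates. Let $[t_0,t_1]$ be a nondegenerate interval on which $x(t)\in\partial K$, with $t_1$ as large as possible. A local analytic equation of $\partial K$ at $x(t_1)$, composed with $x(t)$, vanishes just to the left of $t_1$. It therefore vanishes just to the right of $t_1$, a contradiction.

(ii) These cones form finitely many definable families. Write $x(t)=(\xi(t),z(t))$. Since the limit is an interior point, no $\xi_j$ is identically zero. So on some subinterval of the arc all $\xi_j$ are positive and $\|z\|_2^2\prod_j\xi_j^{-2\beta_j}=1$. By Lemma \ref{cont}, $\|z\|_2\ge\prod_j|\xi_j|^{\beta_j}$ outside a discrete set. This is impossible for large $t$.

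(iii) Present $E$ as the image of an injective real-linear map from $\R^d$, $d\le2m^2$. With this map and $p$ as parameters, the cones $K_E$ form finitely many definable families. Write $x(t)=(\xi(t),X(t))$. On the arc we have $\xi=\|X\|>0$.

If $p=\infty$, the analytic function $\det(\xi^2I-X^*X)$ vanishes on the arc, hence everywhere. But it is positive whenever $x(t)\in\inte K_E$.

If $p<\infty$, apply Theorem \ref{rel} to $X^*X$, and let $f_j$ be those eigenvalue functions that are not identically zero. On a subinterval of the arc, $\sum_j|f_j|^{p/2}|\xi|^{-p}=1$. By Lemma \ref{cont}, $\|X\|\ge|\xi|$ outside a discrete set, which again is impossible for large $t$. The inequality for $\kappa(E)$ is Fact \ref{kg}.
\end{proof}

Diagonal matrices give a copy of $\ell_p^m$. So part (iii) already shows that $\kappa(\ell_p^m)$ is finite and bounded in $p$. The next two sections give explicit bounds.

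\section{The $\ell_p$ case}

Let $\F$ be $\R$ or $\C$, let $1<p<\infty$, and put $\alpha=p-1$. By a {\it pair of length $M$} (for $\F$, $n$ and $\alpha$) we mean two sequences
\[
u_k=a^TB^kb,\qquad v_k=c^TB^{-k}d\qquad(k\in\Z),
\]
where $B$ is invertible of size at most $n$, $\rho(B)<1$, all entries of $B,a,b,c,d$ lie in $\F$, $u_0\ne0$, and
\begin{equation}\label{pair}
v_k=\overline{u_k}\,|u_k|^{\alpha-1}\qquad\text{for }0\le k\le M .
\end{equation}
The right side is read as $0$ when $u_k=0$.

\begin{lemma}\label{getpair}
If $\kappa(\ell_p^n(\F))>M+2n$, where $M\ge0$, then there is a pair of length $M$.
\end{lemma}

\begin{proof}
Put $N=M+2n$, and take $A$ with $\|A\|=\|A^N\|=1>\rho(A)$. Choose unit vectors $x\in\ell_p^n$ and $y\in\ell_{p'}^n$, where $1/p+1/p'=1$, with $y^TA^Nx=1$. For $0\le k\le N$ set $x_k=A^kx$ and $y_k=(A^T)^{N-k}y$. Then $\|x_k\|_p\le1$, $\|y_k\|_{p'}\le1$ and $y_k^Tx_k=1$. By the equality case of H\"older's inequality, the coordinates satisfy $y_k(i)=\overline{x_k(i)}\,|x_k(i)|^{\alpha-1}$.

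Let $P$ be the projection onto $V=A^n\F^n$ along $\ker A^n$, and let $B=A|_V$. Then $B$ is invertible, $\rho(B)<1$, and $A^j=B^jP$ for $j\ge n$. Choose $i$ with $x_n(i)\ne0$, and define
\[
u_k=e_i^TB^{k+n}Px,\qquad v_k=y^TB^{N-n-k}Pe_i .
\]
For $0\le k\le M$ we have $u_k=x_{k+n}(i)$ and $v_k=y_{k+n}(i)$, so these sequences form a pair of length $M$.
\end{proof}

\begin{lemma}\label{nopersist}
Let $(u,v)$ be a pair and let $q\ge1$. Then the equality $|v_{qk}|=|u_{qk}|^\alpha$ fails for some $k\ge0$.
\end{lemma}

\begin{proof}
Otherwise $v_{qk}$ is bounded for $k\ge0$, because $u_k\to0$. Fact \ref{lrs}(iii), applied to $B^{-q}$, then gives $v_0=0$. This contradicts $u_0\ne0$ and (\ref{pair}).
\end{proof}

So our task is to show that a relation $|v_k|=|u_k|^\alpha$ that holds for a long time must persist. For rational $p$ this is immediate.

\begin{coro}\label{rational}
If $p-1=i/j$ with positive integers $i,j$, then $\kappa(\ell_p^n(\F))\le n^{2i}+n^{2j}+2n$.
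\end{coro}

\begin{proof}
For a pair of length $n^{2i}+n^{2j}$, the sequence $(u_k\overline{u_k})^i-(v_k\overline{v_k})^j$ is zero by Fact \ref{lrs}(i),(ii). Now use Lemmas \ref{getpair} and \ref{nopersist}.
\end{proof}

For general $p$ we need a classical bound on zeros (cf.\ \cite{Pol}). We include its short proof. Write $D=d/dt$.

\begin{lemma}\label{zeros}
Let $\chi$ be a real monic polynomial of degree $m\ge1$ whose roots $\mu$ all satisfy $|\operatorname{Im}\mu|<\pi/T$. If a real solution $W$ of $\chi(D)W=0$ has $m$ distinct zeros in $[0,T]$, then $W\equiv0$.
\end{lemma}

\begin{proof}
If $|\tau|<\pi/T$, the function $\omega(t)=\cos\tau(t-T/2)$ is positive on $[0,T]$. For real $\sigma$ we have
\[
(D-\sigma)h=e^{\sigma t}D(e^{-\sigma t}h),\qquad
\big((D-\sigma)^2+\tau^2\big)h=\frac{e^{\sigma t}}{\omega}\,D\Big(\omega^2D\Big(\frac{e^{-\sigma t}h}{\omega}\Big)\Big).
\]
Factoring $\chi$ over $\R$, we obtain positive smooth functions $w_0,\ldots,w_m$ on $[0,T]$ such that the functions $W_0=w_0W$ and $W_j=w_jDW_{j-1}$ satisfy $W_m=0$. By Rolle's theorem, $W_j$ has at least $m-j$ zeros. If $W_j\equiv0$ with $j\ge1$, then $W_{j-1}$ is a constant with a zero, so $W_{j-1}\equiv0$. Hence $W$ vanishes on $[0,T]$, and so on $\R$.
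\end{proof}

\begin{theorem}\label{main}
For $\F=\R$ or $\C$, every $n\ge1$ and every $p\in[1,\infty]$,
\[
n\le\kappa(\ell_p^n(\F))\le 2n+2n^4(2n)^{4n}\le(2n)^{4n+4}.
\]
\end{theorem}

\begin{proof}
The nilpotent shift gives the lower bound. For $p=1,\infty$ the upper bound follows from the value $n^2-n+1$ in \cite{MP}. So let $1<p<\infty$. Put $T=2n^4$ and $H=8T=(2n)^4$. By Lemma \ref{getpair}, it suffices to show that there is no pair $(u,v)$ of length $TH^n$. Suppose that there is one.

By Theorem \ref{dir} there are $q\le H^n$ and a complex matrix $L$ with $e^L=B^q$ whose eigenvalues $\mu_i$ satisfy $|\operatorname{Im}\mu_i|<2\pi/H$. For real $t$ define
\[
F(t)=|a^Te^{tL}b|^2,\qquad G(t)=|c^Te^{-tL}d|^2,\qquad W=FG'-\alpha F'G .
\]
The functions $F$ and $G$ are real analytic, nonnegative, and positive at $0$. We have $F(k)=|u_{qk}|^2$ and $G(k)=|v_{qk}|^2$ for all integers $k$. Hence $G(k)=F(k)^\alpha$ for $k=0,1,\ldots,T$.

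We claim that $W$ has a zero in $[k,k+1]$ whenever $0\le k<T$. If $F$ or $G$ vanishes at a point of this interval, then by nonnegativity so does its derivative, and hence so does $W$. Otherwise $\log G-\alpha\log F$ is smooth on the interval and vanishes at both ends. Its derivative is $W/(FG)$, and Rolle's theorem proves the claim. Taking the even values of $k$, we find $n^4$ distinct zeros of $W$ in $[0,T]$.

On the other hand, $W$ is a linear combination of the entries of
\[
e^{tL}\otimes e^{t\bar L}\otimes e^{-tL}\otimes e^{-t\bar L}=e^{t\Lambda},
\]
where $\Lambda$ has size at most $n^4$ and eigenvalues $\mu_i+\bar\mu_j-\mu_k-\bar\mu_l$. The characteristic polynomial $\chi$ of $\Lambda$ is therefore real, and its roots have imaginary parts less than $8\pi/H=\pi/T$ in absolute value. Since $\chi(D)W=0$, Lemma \ref{zeros} gives $W\equiv0$.

Thus $G'/G=\alpha F'/F$, and $G/F^\alpha$ is locally constant away from the zeros of $FG$. Let $t_0$ be such a zero, and write $F=|t-t_0|^{m}F_1$ and $G=|t-t_0|^{m'}G_1$ with $F_1,G_1$ analytic and positive at $t_0$. Comparing residues at $t_0$ gives $m'=\alpha m$. So $G/F^\alpha=G_1/F_1^\alpha$ extends continuously across $t_0$. It follows that $G/F^\alpha$ is constant on $\R$, and its value at $0$ is $1$. Hence $|v_{qk}|=|u_{qk}|^\alpha$ for all $k$, contrary to Lemma \ref{nopersist}.
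\end{proof}

\section{The generic case}

In this section we prove the following.

\begin{theorem}\label{generic}
For each $n\ge1$ there is a finite set $\mathcal E_n\subset(1,\infty)$ such that for all $p\in[1,\infty]\setminus\mathcal E_n$,
\[
\kappa(\ell_p^n(\R))\le2n^3+2n^2+2n,\qquad\kappa(\ell_p^n(\C))\le2n^6+2n^4+2n .
\]
\end{theorem}

Here is the plan. If the bound failed for infinitely many $p$, there would be a pair depending analytically on $\alpha$. We show that then {\it all} real powers $|u_k|^s$ satisfy recurrences of low order on a long range of indices. These extra recurrences force the relation $|v_k|=|u_k|^\alpha$ to persist.

The main tool is \cite[Theorem 3]{Ax}.

\begin{thm}[Ax]\label{ax}
Let $\mathcal M$ be a field of characteristic zero, $\Delta$ a set of derivations of $\mathcal M$, and $C$ the field of their common constants. Let $h_1,\ldots,h_m$ and $z_1,\ldots,z_m$ be nonzero elements of $\mathcal M$ with $\delta z_i=z_i\,\delta h_i$ for all $\delta\in\Delta$ and all $i$. If the $h_i$ are linearly independent over $\Q$ modulo $C$, then
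\[
\operatorname{trdeg}_CC(h_1,\ldots,h_m,z_1,\ldots,z_m)\ge m+\operatorname{rank}(\delta h_i)_{\delta\in\Delta,\,1\le i\le m}.
\]
\end{thm}

Fix an open interval $I\subseteq(0,\infty)$ with coordinate $\alpha$. Let $\mathcal O$ be the ring of complex-valued real analytic functions on $I$, and $\mathcal M$ its field of fractions. Let $\Omega$ be the $\mathcal M$-vector space of K\"ahler differentials of $\mathcal M$ over $\C$. Recall that the $\C$-derivations of $\mathcal M$ are precisely the linear functionals on $\Omega$, and that the span of $df_1,\ldots,df_m$ has dimension $\operatorname{trdeg}_\C\C(f_1,\ldots,f_m)$. For $h\in\mathcal O$ put
\[
\omega(h)=e^{-h}\,d(e^h)-dh\in\Omega .
\]
The map $\omega$ is additive, hence $\Q$-linear, and it vanishes on constants. The following reformulation of Theorem \ref{ax} is well known.

\begin{lemma}\label{forms}
If $h_1,\ldots,h_m\in\mathcal O$ are linearly independent over $\Q$ modulo constants, then $\omega(h_1),\ldots,\omega(h_m)$ are linearly independent over $\mathcal M$.
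\end{lemma}

\begin{proof}
Let $U_0$ be the span of the $\omega(h_i)$, and $U$ the span of the $dh_i$ and $d(e^{h_i})$. Let $\Delta$ consist of the $\C$-derivations that vanish on $U_0$. Since $d/d\alpha\in\Delta$, the field of common constants is $\C$. The $dh_i$ span $U/U_0$, so the matrix $(\delta h_i)$ has rank $\dim U-\dim U_0$. Theorem \ref{ax} now reads $\dim U\ge m+\dim U-\dim U_0$.
\end{proof}

\begin{lemma}\label{dense}
Let $\ell_1,\ldots,\ell_e\in\mathcal O$ be linearly independent over $\Q$. Put $z_j=\exp(\ell_j)$ and $w_j=\exp(\alpha\ell_j)$. Let $X$ and $Y$ be the Zariski closures of the curves $z(I)$ and $w(I)$ in the torus $(\C^*)^e$. Then the set $XY$ of coordinatewise products is Zariski dense in $(\C^*)^e$.
\end{lemma}

\begin{proof}
We first establish the following.

\medskip
\noindent{\bf Assertion.} If $\zeta\in\mathcal M^e$ satisfies $\sum_j\zeta_j\,dz_j/z_j=0$ and $\sum_j\zeta_j\,dw_j/w_j=0$, then $\zeta=0$.
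\medskip

Suppose that $\zeta\ne0$. Applying $d/d\alpha$ to the two relations gives $\sum\zeta_j\ell_j'=0$ and $\sum\zeta_j(\ell_j+\alpha\ell_j')=0$. Hence $\sum\zeta_j\ell_j=0$, and therefore
\begin{equation}\label{rel1}
\sum_j\zeta_j\big(\omega(\alpha\ell_j)-\alpha\,\omega(\ell_j)\big)
=\sum_j\zeta_j\Big(\frac{dw_j}{w_j}-\alpha\frac{dz_j}{z_j}-\ell_j\,d\alpha\Big)=0 .
\end{equation}
Choose a basis $h_1,\ldots,h_m$, modulo constants, of the $\Q$-span of all the functions $\ell_j$ and $\alpha\ell_j$. Modulo constants, write $\alpha\ell_j=\sum_iR_{ij}h_i$ and $\ell_j=\sum_iS_{ij}h_i$ with rational matrices $R$ and $S$. By Lemma \ref{forms}, (\ref{rel1}) says that $(R-\alpha S)\zeta=0$.

This linear system has coefficients in $\Q[\alpha]$. So it also has a nonzero solution $\sum_{i=0}^{\nu}\alpha^i\zeta^{(i)}$ with $\zeta^{(i)}\in\Q^e$. Put $\zeta^{(-1)}=\zeta^{(\nu+1)}=0$ and $g_i=\sum_j\zeta^{(i)}_j\ell_j$. For $0\le i\le\nu+1$ we have $R\zeta^{(i)}=S\zeta^{(i-1)}$, which means that $\alpha g_i-g_{i-1}$ is a constant $\lambda_i$. The sum
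\[
\sum_{i=0}^{\nu+1}\lambda_i\alpha^i=\sum_{i=0}^{\nu+1}\big(\alpha^{i+1}g_i-\alpha^ig_{i-1}\big)
\]
telescopes to $0$. Hence all $\lambda_i$ vanish, and by induction so do all $g_i$. Since the $\ell_j$ are independent over $\Q$, all $\zeta^{(i)}$ are zero. This contradiction proves the Assertion.

By the Assertion, the vectors $(\delta z_j/z_j)_j$ and $(\delta w_j/w_j)_j$ together span $\mathcal M^e$ as $\delta$ runs over all $\C$-derivations. Select a basis from among them. The varieties $X$ and $Y$ are irreducible, since $\mathcal O$ is a domain, and the curves $z(I)$ and $w(I)$ are not contained in their singular loci. So for all $\alpha_0$ outside a discrete set, the selected vectors are defined and independent at $\alpha_0$, and $z(\alpha_0)$ and $w(\alpha_0)$ are smooth points of $X$ and $Y$.

If a Laurent polynomial $f$ vanishes on $X$, then $0=\delta(f(z))=\sum_j(\partial_jf)(z)\,\delta z_j$. Thus each selected vector of the first kind, evaluated at $\alpha_0$, is tangent to $X$ at $z(\alpha_0)$ in logarithmic coordinates. Likewise those of the second kind are tangent to $Y$ at $w(\alpha_0)$. In these coordinates multiplication becomes addition. So the multiplication map $X\times Y\to(\C^*)^e$ has surjective differential at a smooth point, and its image contains a nonempty open set.
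\end{proof}

For a fixed $M$, let $\mathcal R_m\subseteq\C^{M+1}$ be the Zariski closure of the set of all vectors $(s_0,\ldots,s_M)$, where $s$ is a recurrence sequence of order at most $m$.

\begin{lemma}\label{hankel}
\begin{enumerate}
\item[\rm(i)] The coordinatewise product of two vectors of $\mathcal R_r$ lies in $\mathcal R_{r^2}$.
\item[\rm(ii)] If $M\ge2m$, each vector of $\mathcal R_m$ agrees on the indices $m\le k\le M-m$ with a recurrence sequence of order at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Fact \ref{lrs}(i) on passing to closures. For (ii), consider the Hankel matrix $(s_{k+j})$, where $0\le k\le M-m$ and $0\le j\le m$. The condition that its rank is at most $m$ is closed, so it holds on $\mathcal R_m$. Take a nonzero vector in its kernel, with first and last nonzero entries in positions $j_0$ and $j_1$. This gives a recurrence of order $j_1-j_0\le m$, with nonzero extreme coefficients, for the terms $s_{j_0},\ldots,s_{M-m+j_1}$. Such a recurrence extends these terms in both directions.
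\end{proof}

\begin{lemma}\label{persist}
Let $r\ge1$ and $M=2r^3+2r^2$. For each $\alpha\in I$, let $u(\alpha)$ and $v(\alpha)$ be real-valued recurrence sequences of order at most $r$. Suppose that for $0\le k\le M$ the function $u_k(\alpha)$ is analytic on $I$, has constant sign $\epsilon_k\in\{-1,0,1\}$, and satisfies
\[
v_k(\alpha)=\epsilon_k|u_k(\alpha)|^\alpha .
\]
Then $|v_k(\alpha)|=|u_k(\alpha)|^\alpha$ for all $k\in\Z$ and all $\alpha\in I\setminus\{1\}$.
\end{lemma}

\begin{proof}
{\it Step 1: all powers have low order.} Consider the positive functions $|u_k|$ with $0\le k\le M$ and $\epsilon_k\ne0$. They generate a finitely generated torsion-free multiplicative group. Let $z_1,\ldots,z_e$ be a basis of it. The functions $\ell_j=\log z_j$ are analytic and independent over $\Q$. Write $|u_k|=z^{m_k}$ with $m_k\in\Z^e$, and put $m_k=0$ when $\epsilon_k=0$. Define $\phi,\psi:(\C^*)^e\to\C^{M+1}$ by
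\[
\phi(x)_k=\epsilon_kx^{m_k},\qquad\psi(x)_k=\epsilon_k^2x^{m_k}.
\]
In the notation of Lemma \ref{dense}, $\phi(z(\alpha))$ and $\phi(w(\alpha))$ are the truncations of $u(\alpha)$ and $v(\alpha)$. Hence $\phi$ maps both $X$ and $Y$ into $\mathcal R_r$. Since $\psi(xy)=\phi(x)\phi(y)$, Lemma \ref{hankel}(i) gives $\psi(XY)\subseteq\mathcal R_{r^2}$. By Lemma \ref{dense}, $\psi$ maps the whole torus into $\mathcal R_{r^2}$. (If $e=0$, the torus is a point and this is immediate.)

Now fix $\alpha\in I\setminus\{1\}$ and drop it from the notation. For real $s$, the vector $\psi(z_1^s,\ldots,z_e^s)$ has $k$th entry $|u_k|^s$ if $u_k\ne0$, and $0$ otherwise. By Lemma \ref{hankel}(ii), there is a recurrence sequence $\eta(s)$ of order at most $r^2$ that has these values for all $k$ in
\[
J=\{r^2,r^2+1,\ldots,M-r^2\}.
\]
The set $J$ has $2r^3+1$ elements, so $\eta(s)$ is unique by Fact \ref{lrs}. For each fixed $k\in\Z$ the function $s\mapsto\eta_k(s)$ is definable. Indeed, $\eta_k(s)=t$ means that there exist an invertible $B$ of size at most $r^2$ and vectors $a,b$ such that $a^TB^jb$ has the prescribed value for each $j\in J$ and $a^TB^kb=t$.

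{\it Step 2: persistence.} Put $\beta=\alpha-1\ne0$. For all real $s$, the identities
\begin{equation}\label{ids}
\eta(s+\beta)\,u=\eta(s)\,v,\qquad\eta(0)\,u=u,\qquad\eta(0)\,v=v,\qquad\eta(2)=u^2
\end{equation}
hold termwise on $J$. In each of them the difference of the two sides has order at most $2r^3$. So they hold on all of $\Z$.

Taking $s=0$ and $s=-\beta$ gives $v=\eta(\beta)u$ and $u=\eta(-\beta)v$. Thus $u$ and $v$ have the same zeros. Fix $k\in\Z$ with $u_k\ne0$, and consider the definable function
\[
\varphi(s)=\eta_k(s)\,|u_k/v_k|^{s/\beta}.
\]
By (\ref{ids}), $\eta_k(s+2\beta)=(v_k/u_k)^2\eta_k(s)$, so $\varphi$ is periodic. Also $\varphi(0)=1$. The set $\{s:\varphi(s)=1\}$ is therefore definable, periodic and nonempty. By Theorem \ref{omin}(i), it is all of $\R$. The equation $\varphi(2)=1$ reads $u_k^2\,|u_k/v_k|^{2/\beta}=1$, that is, $|v_k|=|u_k|^\alpha$.
\end{proof}

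\begin{proof}[Proof of Theorem \ref{generic}]
The cases $p=1,\infty$ are covered by \cite{MP}. Let $r=n$ if $\F=\R$ and $r=n^2$ if $\F=\C$, and put $M=2r^3+2r^2$. By Lemma \ref{getpair}, it suffices to show that a pair of length $M$ exists for only finitely many $\alpha>0$.

The conditions on $(\alpha,B,a,b,c,d)$ that define a pair of length $M$ are definable. If they can be met for infinitely many $\alpha$, then Theorem \ref{omin}(i),(ii) provides an open interval $I$ and a definable choice of a pair $(u(\alpha),v(\alpha))$ for $\alpha\in I$. When $\F=\C$, replace the two sequences by $|u_k|^2$ and $|v_k|^2$. In either case we now have real-valued recurrence sequences of order at most $r$ with $v_k=\sgn(u_k)|u_k|^\alpha$ for $0\le k\le M$.

By Theorem \ref{omin}(i),(iii), we may shrink $I$ so that $1\notin I$ and each of $u_0,\ldots,u_M$ is analytic and of constant sign on $I$. Lemma \ref{persist} then shows that the original pairs satisfy $|v_k|=|u_k|^\alpha$ for all $k$. This contradicts Lemma \ref{nopersist}.
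\end{proof}

Combining Theorem \ref{generic} with Corollary \ref{rational}, we obtain

\begin{coro}
There is a countable set $\mathcal E$ of irrational numbers such that for every $p\in[1,\infty]\setminus\mathcal E$, the real and complex critical exponents $\kappa(\ell_p^n)$ are bounded by a polynomial in $n$.
\end{coro}

\section{Remarks and open questions}

The known cone of infinite exponent illustrates the mechanism found in Section 3.

\begin{example}
The unit ball of the planar norm in \cite{BL} and \cite[Section 9]{LT} is bounded by two line segments, the arc $\xi_2=\xi_1^3$, $1\le\xi_1\le2$, and the negative of that arc. In the cone over this ball, the trajectory $(1,2e^{-t},8e^{-3t})$ runs along the boundary for $0\le t\le\log2$ and converges to the interior point $(1,0,0)$. This is an escaping arc. The cone is semialgebraic, so the hypothesis on escaping arcs cannot be removed from Theorem \ref{arc}.
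\end{example}

\begin{remark}
The factor $(2n)^{4n}$ in Theorem \ref{main} comes only from Dirichlet's theorem. Let $A$ be a contraction on $\ell_p^n$, $1<p<\infty$, with $\rho(A)<1$ and with at most $s$ eigenvalues outside $[0,\infty)$. The same proof shows that $\|A^N\|<1$ for $N=2n+2n^4(2n)^{4s}$.
\end{remark}

Our upper bounds are far from the lower bound $n$, and we do not expect them to be sharp. We also know of no exceptional value of $p$ in Theorem \ref{generic}.

\begin{question}
Is $\kappa(\ell_p^n)$ bounded by a polynomial in $n$ uniformly in $p$? Is it always at most $n^2-n+1$, its value at $p=1$ and $p=\infty$?
\end{question}

\begin{question}
For fixed $p\in(1,\infty)$, does $\kappa(\ell_p^n)$ grow linearly in $n$?
\end{question}

\begin{question}
Find an explicit bound for the number $N(m)$ in Theorem \ref{classes}(iii).
\end{question}

\end{document}
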